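\documentclass[a4paper,11pt]{amsart}

\title[Metric theories of finite type]{Coordinatization and beautiful pairs\\ for metric theories of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}

\def\mbR{\mathbb{R}}
\def\mbC{\mathbb{C}}
\def\mbH{\mathbb{H}}
\def\mbF{\mathbb{F}}
\def\mbP{\mathbb{P}}
\def\mbZ{\mathbb{Z}}
\def\mcT{\mathcal{T}}
\def\mcE{\mathcal{E}}
\def\mcR{\mathcal{R}}
\def\mcW{\mathcal{W}}
\def\fk{\mathfrak{k}}
\def\fl{\mathfrak{l}}
\def\fn{\mathfrak{n}}
\def\fs{\mathfrak{s}}
\def\fh{\mathfrak{h}}
\def\fc{\mathfrak{c}}
\def\su{\mathfrak{su}}
\def\rS{\mathrm{S}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\eq}{\mathrm{eq}}
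\newcommand{\inv}{^{-1}}

\theoremstyle{plain}
\newtheorem{fact}{Fact}[section]
\newtheorem{theorem}[fact]{Theorem}
\newtheorem{lem}[fact]{Lemma}
\newtheorem{prop}[fact]{Proposition}
\newtheorem{cor}[fact]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem*{defin*}{Definition}
\newtheorem*{convention}{Convention}
\newtheorem{question}[fact]{Question}

\usepackage[hidelinks]{hyperref}

\begin{document}

\begin{abstract}
We study metric theories in which the algebraic closure of a finite set is compact and finite-dimensional, and which have finitely many $n$-types over each finite set up to interalgebraicity. In classical logic these are exactly the $\aleph_0$-categorical theories.

We prove that every such theory is coordinatized by discrete imaginaries and by real, complex or quaternionic Hilbert spaces. Neither stability nor any linear structure is assumed.

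It follows that if such a theory is $\aleph_0$-stable, then its theory of beautiful pairs is $\aleph_0$-categorical. Thus the conjecture of Ben Yaacov, Berenstein and Henson, which Hanson and Ibarluc\'ia refuted in general, holds in this class, and without perturbations.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\mcT$ denote the class of countable classical theories that are $\aleph_0$-categorical and $\aleph_0$-stable. By the work of Zil'ber and of Cherlin, Harrington and Lachlan \cite{CHL}, the members of $\mcT$ are one-based, and they are coordinatized by a short list of geometries: pure sets, and affine and projective spaces over finite fields. One would like to know what becomes of this theorem in continuous logic, where at least the Hilbert spaces have to be added to the list.

Ben Yaacov, Berenstein and Henson \cite{BBH} found a formulation that makes sense for metric theories. The one-basedness of $T\in\mcT$ amounts to the $\aleph_0$-categoricity of the theory $T_P$ of its beautiful pairs. Hilbert spaces and atomless probability algebras also have $\aleph_0$-categorical pairs. Atomless $L^p$ lattices have this property only up to small perturbations of the predicate $P$, which suggested the following.

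\begin{conjecture}[{\cite{BBH}}]
For every countable, $\aleph_0$-categorical, $\aleph_0$-stable metric theory $Q$, the theory $Q_P$ is approximately $\aleph_0$-categorical.
\end{conjecture}

Ibarluc\'ia \cite{Iba} showed that the pairs of a non-trivial randomization are never $\aleph_0$-categorical, and Hanson and Ibarluc\'ia \cite{HI} then disproved the conjecture, using for instance the randomization of a vector space over a finite field. This leaves two questions. Under what general hypothesis does the classical theorem survive? And which new geometries does it then allow?

We answer both under a counting hypothesis modelled on the Ryll-Nardzewski theorem. Call two types over a tuple $a$ \emph{interalgebraic} if they have realizations $b$, $c$ with $\acl(ab)=\acl(ac)$.

\begin{defin*}
A complete metric theory in a countable language is \emph{of finite type} if, for every finite tuple $a$:
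\begin{enumerate}[label=(\roman*)]
\item the set $\acl(a)$, taken in the home sort, is compact and has finite covering dimension;
\item for each $n$, there are finitely many $n$-types over $a$ up to interalgebraicity.
\end{enumerate}
\end{defin*}

A classical theory is of finite type if and only if it is $\aleph_0$-categorical. The unit ball of a Hilbert space is of finite type: there is a continuum of $n$-types over $a$, but up to interalgebraicity such a type only records a dimension. Other examples are a family of Hilbert balls indexed by a classical $\aleph_0$-categorical structure, and the completion of a free $\mbZ_p$-module of infinite rank. Atomless probability algebras are not of finite type, because the subalgebra generated by an event remembers the measures of its atoms.

Our main result, proved in Sections~\ref{s:flats} and~\ref{s:coord}, is that Hilbert spaces are the only new geometries.

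\begin{theorem*}
In a theory of finite type, every finite tuple is interalgebraic with a tuple of discrete imaginaries together with finitely many points of projective Hilbert spaces over $\mbR$, $\mbC$ or $\mbH$. These spaces are indexed by a discrete imaginary sort. They carry no additional structure, and are independent of each other and of the discrete imaginaries.
\end{theorem*}

The precise statement is Theorem~\ref{thm:coord}. In particular, a structure of finite type with no infinite discrete imaginary sort is algebraic over finitely many Hilbert spaces. In Section~\ref{s:pairs} we deduce:

\begin{theorem*}
If $Q$ is of finite type and $\aleph_0$-stable, then $Q_P$ is $\aleph_0$-categorical.
\end{theorem*}

For classical $Q$ this is the theorem of Cherlin, Harrington and Lachlan, which we use in the proof. We also obtain a version of Zil'ber's theorem on totally categorical theories (Corollary~\ref{c:total}).

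Hilbert spaces have been extracted from model-theoretic hypotheses before. Shelah and Usvyatsov \cite{SU} found them in stable Banach structures with a minimal wide type; see also Hanson \cite{Han}, who develops strongly minimal sets in continuous logic as well. Chevalier and Hrushovski \cite{ChH} analyse Hilbert spaces that are given as piecewise interpretable in a theory. In these results a linear structure is present from the start, whereas here it has to be produced.

We produce it from the compact automorphism groups of large algebraically closed sets. The idea of recovering geometries from the groups of large finite substructures is that of Kantor, Liebeck and Macpherson \cite{KLM} and Cherlin and Hrushovski \cite{CH}. Compact Lie groups take the place of finite simple groups, through an estimate in the tradition of Hsiang and Hsiang \cite{HH} that we prove in the Appendix. We do not assume that our substructures are homogeneous, and the main difficulty is to show that their classical factors nevertheless fit together.

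Our methods say nothing about theories that are not of finite type. In particular, we do not know whether $Q_P$ is $\aleph_0$-categorical for every totally categorical metric theory $Q$.

\section{Preliminaries}

We refer to \cite{BBHU} for continuous logic. Theories are complete and one-sorted, in a countable language. Tuples are finite unless we say otherwise.

\subsection{Theories of finite type}

\begin{convention}
From now on, $Q$ is a theory of finite type, $M$ is a separable model of $Q$, and $G=\Aut(M)$. We write $G_a$ for the stabilizer of a tuple $a$.
\end{convention}

By (i) and (ii), all $n$-types over $a$ are realized in a single compact set, so $S_n(a)$ is metrically compact. By the Ryll-Nardzewski theorem \cite[Thm.~12.10]{BBHU}, $Q$ is $\aleph_0$-categorical, and it stays so after naming $a$. (All tuples are $d$-finite, in the terminology of \cite{BU}.) Hence $M$ realizes all types over finite tuples, tuples with the same type are conjugate under $G$, and $b\in\acl(a)$ if and only if $G_ab$ is totally bounded. We will also use the theorem of Effros \cite{Eff}: if $G$ acts continuously and transitively on a Polish space, then the orbit maps are open.

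A \emph{flat} is a set of the form $\acl(a)\subseteq M$, for a tuple $a$. The flats form a directed set with union $M$. A statement holds \emph{for all large $B$} if it holds for all flats $B$ containing some fixed flat. Since an isometric self-embedding of a compact space is onto, no flat is conjugate to a proper subset of itself.

\begin{fact}[see \cite{BK}]\label{f:imag}
Let $G$ act continuously and isometrically, with finitely many orbits, on a bounded complete metric space. Then this space is an imaginary sort of $M$. Continuous $G$-invariant predicates on finite products of such sorts are definable.
\end{fact}

A \emph{discrete imaginary} is an element of an imaginary sort with the discrete metric. Such an element has open stabilizer in $G$, and conversely a transitive $G$-set with open stabilizers is a discrete sort.

\subsection{Beautiful pairs}

A pair of models $N\preceq N'$ of a stable theory is \emph{beautiful} if $N$ is $\aleph_0$-saturated and $N'$ realizes every type over the union of $N$ with a finite subset of $N'$ \cite{Poi}. The theory of these pairs, with a predicate $P$ for the distance to $N$, is denoted by adding a subscript $P$. We need the classical theorem in the following form.

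\begin{fact}[\cite{CHL,BBH}; see {\cite[\S1.1]{HI}}]\label{f:CHL}
If $T\in\mcT$, then $T_P$ has a unique countable model, and this model is a beautiful pair.
\end{fact}

\subsection{Compact groups}

Our reference is \cite{HM}. Let $K$ be a compact metrizable group, with identity component $K^\circ$. Its Lie algebra $\fk$ is the product of its centre and of finite-dimensional simple ideals. A surjection of compact groups is surjective on identity components and on Lie algebras. The covering dimension of a homogeneous space $X=K/L$ is $\dim\fk/\fl$. If it is finite, then $K$ has a closed normal subgroup $N_0$ such that $K/N_0$ is a Lie group and $\fn_0\subseteq\fl$. A compact simple Lie algebra of dimension greater than $\delta(\delta+1)/2$ has no non-trivial orbit of dimension at most $\delta$.

We write $\mcR(X)$ for the algebra of \emph{representative functions} on $X$, that is, continuous real functions whose translates span a finite-dimensional space. The following facts come from the Peter--Weyl theorem and the algebraicity of compact Lie groups. Here $N$ is a closed subgroup of $K$.
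\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} The $N$-invariant functions in $\mcR(X)$ separate the $N$-orbits.
\item\label{C2} If $Z$ is an $N$-orbit, restriction maps $\mcR(X)$ onto $\mcR(Z)$. If $N$ is connected, $\mcR(Z)$ is an integral domain of transcendence degree $\dim Z$.
\item\label{C3} If $N$ preserves $Z\subseteq X$, $f\in\mcR(X)$, and $f|_Z$ is $N^\circ$-invariant, then $f|_Z$ has a finite $N$-orbit.
\end{enumerate}

Let $V$ be a finite-dimensional Hilbert space over $\mbF=\mbR$, $\mbC$ or $\mbH$. Dimensions of such spaces are taken over $\mbF$. We write $\su(V)$ for the corresponding algebra $\mathfrak{so}$, $\mathfrak{su}$ or $\mathfrak{sp}$, and $\rS(V)$ for the simply connected group with this Lie algebra. If $W\subseteq V$ has codimension at least $3$, the pointwise stabilizer of $W$ in $\rS(V)$ is $\rS(W^\perp)$. In dimensions at least $9$, an isomorphism $\su(V)\to\su(V')$ is induced by a semilinear isometry, unique up to a scalar, and so it identifies the projective spaces $\mbP(V)$ and $\mbP(V')$.

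The next proposition is proved in the Appendix.

\begin{prop}\label{p:lie}
For every $c$ there is $r$ with the following property. Let $\fk$ be a finite-dimensional compact Lie algebra, and $\fl$ a subalgebra containing no non-zero ideal of $\fk$. Suppose that $\fl$ has an orbit of codimension at most $c$ in $(\fk/\fl)^{11}$. Then
\[
\fk=\fk_0\oplus\bigoplus_{j<p}\su(V_j),\qquad p\leq r,\quad\dim\fk_0\leq r,
\]
and there are subspaces $W_j\subseteq V_j$, with $0<\dim W_j\leq r$, such that each $\su(W_j^\perp)$ is an ideal of $\fl$.
\end{prop}

\subsection{The group of a flat}

For a flat $B$, let $K_B$ be the compact group of elementary permutations of $B$. Let $K_{B,a}$ be the stabilizer of a tuple $a$ from $B$.

\begin{lem}\label{l:witt}
Let $B$ be a flat and $a$ a tuple from $B$.
\begin{enumerate}
\item The realizations of $\tp(a)$ in $B$ form finitely many $K_B$-orbits.
\item For each $n$, the flats $\acl(ax)$ with $x\in B^n$ form finitely many $K_{B,a}$-orbits.
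\item Let $D\subseteq B$ be a flat, with setwise stabilizer $N\leq K_B$. The realizations of $\tp(a)$ in $D$ form finitely many $N$-orbits. Moreover, restriction maps $N^\circ$ onto $K_D^\circ$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For each realization $a'$ in $B$ choose $g_{a'}\in G$ with $g_{a'}a'=a$. By (ii), the flats $g_{a'}B$ fall into finitely many $G_a$-orbits. If $g_{a'}B=hg_{a''}B$ with $h\in G_a$, then $g_{a'}\inv hg_{a''}$ preserves $B$ and sends $a''$ to $a'$.

(2) By (ii), these flats fall into finitely many $G_a$-orbits. If $\acl(ax)$ is one of them, any other in its $G_a$-orbit is generated by a realization $ax'$ of $\tp(ax)$. Now apply (1) to $\tp(ax)$.

(3) Let $y$ be a tuple that generates $D$. By (1), $K_Dy$ meets finitely many $K_B$-orbits. An element of $K_B$ that sends one point of $K_Dy$ to another preserves $D$. So $K_Dy$ is a finite union of $N$-orbits. Every tuple from $D$ extends to such a $y$, and with (1) for $D$ this gives the first assertion. Since $N$-orbits are closed, we also get $K_D^\circ y\subseteq Ny$ for all such $y$. By compactness $K_D^\circ$ is contained in the image of $N$, and hence it is the image of $N^\circ$.
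\end{proof}

\section{Symmetries of large flats}\label{s:flats}

In this section we determine how the group of a large flat can move a given flat: it does so as a product of classical groups moves a tuple of subspaces.

\begin{theorem}\label{thm:local}
For every flat $A$ there is $r=r(A)$ such that, for every $\rho$, the following holds for all large $B$. At most $r$ simple ideals of $\fk_B$ fail to preserve $A$, and they have the form $\su(V_j)$ with $\dim V_j>\rho$. There are subspaces $W_j\subseteq V_j$, with $0<\dim W_j\leq r$, such that:
\begin{enumerate}
\item $\rS(W_j^\perp)$ fixes $A$ pointwise;
\item an element of $K_B^\circ$ preserves $A$ if and only if it preserves every $W_j$.
\end{enumerate}
\end{theorem}

Fix a tuple $a\in M^n$ with $A=\acl(a)$. For a flat $B\supseteq A$, let
\[
X_B=K_B^\circ a,\qquad L_B=K_{B,a},
\]
and let $I_B$ be the algebra of $L_B^\circ$-invariant functions in $\mcR(X_B)$. If $A\subseteq D\subseteq B$, Lemma~\ref{l:witt}(3) shows that $X_D\subseteq X_B$ and that every element of $L_D^\circ$ extends to an element of $L_B^\circ$. So restriction maps $I_B$ into $I_D$. In this section, \emph{bounded} means bounded independently of $B$.

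\begin{lem}\label{l:cohom}
The algebra $\fl_B$ has an orbit of bounded codimension in $(\fk_B/\fl_B)^{11}$.
\end{lem}
\begin{proof}
By (i) and (ii), the flats generated by twelve conjugates of $a$ have dimension at most some $\delta$. Let $X=K_Ba$. By Lemma~\ref{l:witt}(2), $X^{11}$ is covered by finitely many sets $L_B\cdot(X\cap D^n)^{11}$, where $D\subseteq B$ is a flat of dimension at most $\delta$. By Lemma~\ref{l:witt}(3), each $X\cap D^n$ is a finite union of orbits of a closed subgroup of $K_B$. These orbits have dimension at most $n\delta$.

Choose $N_0$ such that $K_B/N_0$ is a Lie group and $\fn_0\subseteq\fl_B$. Then $\bar X=X/N_0$ is a compact manifold, and its tangent space at the image $\bar a$ of $a$ is $\fk_B/\fl_B$. The manifold $\bar X^{11}$ is a finite union of sets $L_B\cdot Z$, with $Z$ a submanifold of dimension at most $11n\delta$. By Sard's theorem, the $L_B$-orbit of almost every point has codimension at most $11n\delta$. Near $(\bar a,\dots,\bar a)$, the exponential map of an invariant metric identifies this action with the linear one.
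\end{proof}

We may therefore apply Proposition~\ref{p:lie} to the quotient of $\fk_B$ by the largest ideal contained in $\fl_B$. We get a number $r$ that does not depend on $B$. It suffices to prove the theorem for large $\rho$, so we fix $\rho\geq 2r+10$ such that $\su(U)$ cannot act non-trivially on $A$ when $\dim U>\rho-r$.

Call a simple ideal of $\fk_B$ \emph{large} if it does not fix $a$ and has the form $\su(V)$ with $\dim V>\rho$. There are at most $r$ large ideals $\su(V_j)$, and
\[
K_B^\circ=K'\cdot\prod_j\rS(V_j),
\]
where $K'$ is their connected centralizer. The group $K'$ acts on $X_B$ through a group of bounded dimension, and it acts trivially on each $\mbP(V_j)$.

For $x=ka\in X_B$, the subspaces $W_j(x)=kW_j$ are the \emph{supports} of $x$. They depend only on $x$, because for every $U\subseteq V_j$ of codimension greater than $r+2$,
\begin{equation}\label{eq:support}\tag{*}
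\su(U^\perp)\text{ fixes }x\iff W_j(x)\subseteq U.
\end{equation}
Indeed, if $\su(U^\perp)$ fixes $x$, then it normalizes $\su(W_j(x)^\perp)$ and so preserves $W_j(x)$, which is too small to contain $U^\perp$. The converse is clear. Now define
\[
\gamma_B(x)=\sum_j\big\|P_{W_j(x)}-P_{W_j(a)}\big\|^2,\qquad Z_B=\{x\in X_B:\gamma_B(x)=0\},
\]
where $P_W$ is the orthogonal projection onto $W$ and the norm is the real Hilbert--Schmidt norm. We have $\gamma_B\in I_B$. The construction is canonical, so $Z_{gB}=gZ_B$ for $g\in G_a$.

The main point is the following.

\begin{prop}\label{p:fibre}
For all large $B$ we have $Z_B\subseteq A^n$.
\end{prop}

What has to be excluded is that every $B$ brings new small symmetries that move $A$, and that these are absorbed by the large ideals only in bigger flats. We do this in three lemmas.

Call a family of subspaces $U=(U_j)$ \emph{admissible} if $W_j(a)\subseteq U_j\subseteq V_j$, $\dim U_j\geq\rho$, and the codimension of each $U_j$ is either $0$ or at least $5$. Put
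\[
Z(U)=\{x\in X_B: W_j(x)\subseteq U_j\text{ for all }j\}.
\]
This is the orbit of $a$ under the connected group $K'\cdot\prod\rS(U_j)$. To see this, write $x\in Z(U)$ as $sk'a$ with $s\in\prod\rS(V_j)$ and $k'\in K'$. Choose $s'\in\prod\rS(U_j)$ that agrees with $s$ on each $W_j(a)$. Then $s\inv s'$ lies in $\prod\rS(W_j(a)^\perp)$, so it fixes $k'a$, and $x=s'k'a$.

\begin{lem}\label{l:bounded}
For every $m$ there is $k$, independent of $B$, such that if $U$ is admissible and $\dim U_j\leq m$ for all $j$, then $Z(U)$ is algebraic over some $k$ of its points.
\end{lem}
\begin{proof}
Let $Z=Z(U)$. Let $d$ consist of $a$ and boundedly many points of $Z$ whose supports span each $U_j$. Then $N=K_{B,d}$ preserves $Z$, and $\fn$ preserves each $U_j$. As $\su(U_j^\perp)$ fixes $Z$ pointwise, $\fn$ acts on $Z$ through an algebra of bounded dimension. After adding boundedly many points of $Z$ to $d$, we may thus assume that $N^\circ$ fixes $Z$ pointwise.

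By Lemma~\ref{l:witt}(2) there are finitely many flats $D_i=\acl(dz_i)$, with $z_i\in Z$, such that $Z=\bigcup_iN\cdot(Z\cap D_i^n)$. We claim that $Z\subseteq D_i^n$ for some $i$. Suppose not. By Lemma~\ref{l:witt}(3) and \ref{C1}, for each $i$ there is $f_i\in\mcR(K_Ba)$ that vanishes on $K_Ba\cap D_i^n$ but not identically on $Z$. By \ref{C3}, the $N$-translates of the functions $f_i|_Z$ are finite in number. They are non-zero and their product is zero, which contradicts \ref{C2}.
\end{proof}

\begin{lem}\label{l:finite}
For every flat $B_0\supseteq A$, there are only finitely many functions of the form $\gamma_B|_{X_{B_0}}$ with $B\supseteq B_0$.
\end{lem}
\begin{proof}
By Lemma~\ref{l:bounded}, applied in $B_0$ with $U_j=V_j$, the set $D=\acl(X_{B_0})$ is a flat generated by a tuple $x$ of points of $X_{B_0}$. We include $a$ in $x$. Since $K_{B_0}^\circ$ preserves $D$, we have $X_{B_0}=X_D$.

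Given $B\supseteq B_0$, choose an admissible family $U$ of bounded dimension that contains the supports in $B$ of the points of $x$. Let $E=\acl(Z(U))$. By Lemma~\ref{l:bounded}, $E$ is a flat generated over $x$ by boundedly many conjugates of $a$. So there are finitely many possibilities for $E$ up to the action of $G_x$.

We claim that, given $E$, there are finitely many possibilities for $\gamma_B|_{X_E}$. Let $\fn\subseteq\fk_B$ be the Lie algebra of the setwise stabilizer of $E$. It contains $\su(U_j)\oplus\su(U_j^\perp)$. If $U_j\neq V_j$, then $\Hom(U_j,U_j^\perp)$ is an irreducible module for this subalgebra, and it occurs only once in $\fk_B$. So either $\fn$ preserves $U_j$, or $\fn$ contains $\su(V_j)$. Put $U'_j=U_j$ in the first case and $U_j'=V_j$ in the second. Then $\su(U'_j)$ is an ideal of $\fn$. As $\fn$ maps onto $\fk_E$, it restricts isomorphically to a simple ideal of $\fk_E$ that does not fix $a$. The supports of the points of $X_E$ lie in $U'_j$, and by \eqref{eq:support} they can be read off from the action of this ideal. Thus $\gamma_B|_{X_E}$ is determined by a set of simple ideals of $\fk_E$ not fixing $a$. There are finitely many such ideals, as $X_E$ is finite-dimensional. This proves the claim.

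It follows that the functions $\gamma_B|_{X_D}$ lie in finitely many $L_D$-orbits. They belong to $I_D$, so these orbits are finite by \ref{C3}.
\end{proof}

\begin{lem}\label{l:dense}
There is a flat $B_0\supseteq A$ such that the restriction map $I_B\to I_{B_0}$ is injective for every $B\supseteq B_0$.
\end{lem}
\begin{proof}
If $U$ is admissible, the group $\prod\rS(W_j(a)^\perp)\subseteq L_B^\circ$ can move any point of $X_B$ into $Z(U)$. So $I_B$ embeds into $\mcR(Z(U))$. Taking $U$ of bounded dimension, we see that $I_B$ has bounded transcendence degree. Choose $B_0$ for which this degree is maximal, and let $B\supseteq B_0$. Since $I_B$ is a domain, it suffices to show that $I_{B_0}$ is algebraic over the image $I'$ of $I_B$.

Otherwise, let $f_1,\dots,f_t$ be a transcendence basis of $I'$, and let $f\in I_{B_0}$ be transcendental over $I'$. The algebra $\fk_{B_0}$ acts on $X_{B_0}$ through a finite-dimensional quotient. Pull all these functions back to the simply connected Lie group of that quotient, where they are analytic. By the Jacobian criterion, there is a point at which $df,df_1,\dots,df_t$ are independent, while $df'\wedge df_1\wedge\dots\wedge df_t$ vanishes identically for every $f'\in I'$. This gives a path in $X_{B_0}$ along which $f$ is not constant, but all functions of $I'$ are.

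By \ref{C1}, the path lies in one $L_B^\circ$-orbit, so its points all have the same type over $a$. By Lemma~\ref{l:witt}(1) they lie in finitely many $L_{B_0}$-orbits. Then $f$ takes finitely many values on the path by \ref{C3}, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:fibre}]
Take $B_0$ as in Lemma~\ref{l:dense}. Divide the flats $B\supseteq B_0$ into classes according to the function $\gamma_B|_{X_{B_0}}$. By Lemma~\ref{l:finite} there are finitely many classes, so all large flats belong to cofinal classes.

Suppose $B\subseteq B'$ are in the same class. Then $\gamma_{B'}|_{X_B}-\gamma_B$ belongs to $I_B$ and vanishes on $X_{B_0}$, so it is zero. Hence $Z_B\subseteq Z_{B'}$. It follows that the set
\[
Z^*=\{z: z\in Z_B\text{ for cofinally many }B\}
\]
is the union of the $Z_B$ with $B$ in a cofinal class, and that the union over each such class is directed.

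By Lemma~\ref{l:bounded}, each $Z_B$ consists of tuples from a flat with boundedly many generators. There are finitely many such flats up to conjugacy. So, for each $\epsilon>0$, the $\epsilon$-separated subsets of the $Z_B$ have bounded size, and $Z^*$ is totally bounded. Since $Z^*$ is also $G_a$-invariant, it is contained in $A^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $B$ satisfy Proposition~\ref{p:fibre}, and let $W_j=W_j(a)$. The group $\rS(W_j^\perp)$ fixes $a$, so it acts on $A$, and it acts trivially by the choice of $\rho$. If $k\in K_B^\circ$ preserves every $W_j$, then $ka\in Z_B\subseteq A^n$. Thus $kA\subseteq A$, and so $kA=A$. Conversely, if $kA=A$, then $\rS(W_j^\perp)$ fixes $ka$, and $kW_j=W_j$ by \eqref{eq:support}. This proves (1) and (2). It also shows that the simple ideals not preserving $A$ are exactly the large ones.
\end{proof}

\section{Coordinatization by Hilbert spaces}\label{s:coord}

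We can now state the main result in full.

\begin{theorem}\label{thm:coord}
There are a discrete imaginary sort $\mcE$, possibly finite or empty, and separable infinite-dimensional Hilbert spaces $H_e$ $(e\in\mcE)$, each over $\mbR$, $\mbC$ or $\mbH$, with the following properties.
\begin{enumerate}
\item The disjoint union $\mbP=\bigsqcup_e\mbP(H_e)$ is an imaginary sort of $M$. Each $g\in G$ acts on it by maps $\mbP(H_e)\to\mbP(H_{ge})$ induced by semilinear isometries.
\item If $V\subseteq H_e$ is finite-dimensional and $u\in\rS(V)$, then some automorphism of $M$ acts as $u$ on $\mbP(H_e)$, and fixes all other points of $\mbP$ and all discrete imaginaries.
\item Every tuple of $M$ is interalgebraic with a tuple consisting of countably many discrete imaginaries and finitely many points of $\mbP$.
\end{enumerate}
\end{theorem}

\subsection{The Hilbert spaces}

Write $A\ll B$ if $A\subseteq B$ and the conclusion of Theorem~\ref{thm:local} holds with $\rho=2r(A)+10$. In that case, let $J(A,B)$ be the set of simple ideals of $\fk_B$ that do not preserve $A$. For $\fs\in J(A,B)$, let $W_\fs(A)$ be the subspace given by the theorem.

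\begin{lem}\label{l:succ}
Let $A\ll B$ and $\fs=\su(V)\in J(A,B)$. For all large $B'$ there is a unique $\fs'\in J(B,B')$ such that restriction to $B$ maps $\su(W_{\fs'}(B))$ isomorphically onto $\fs$. Moreover $\fs'\in J(A,B')$, and the resulting identification of $V$ with $W_{\fs'}(B)$ takes $W_\fs(A)$ to $W_{\fs'}(A)$.
\end{lem}
\begin{proof}
Take $B'$ such that $A\ll B'$ and $B\ll B'$, and such that the members of $J(A,B')$ are too big to act non-trivially on $B$. Then $J(A,B')\subseteq J(B,B')$.

The stabilizer $\fn\subseteq\fk_{B'}$ of $B$ maps onto $\fk_B$. So $\fs$ is the isomorphic image of a unique simple ideal of $\fn$, and this ideal does not preserve $A$. By Theorem~\ref{thm:local} for $B$, the simple ideals of $\fn$ are of three kinds:
\begin{itemize}
\item simple ideals of $\fk_{B'}$ outside $J(B,B')$, which preserve $A$;
\item the algebras $\su(W_{\fs'}(B)^\perp)$, which fix $B$ pointwise;
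\item simple ideals of the algebras $\su(W_{\fs'}(B))$.
\end{itemize}
Our ideal is of the third kind, and in view of its dimension it equals some $\su(W_{\fs'}(B))$. Clearly $\fs'\in J(A,B')$.

The algebra $\su(W_{\fs'}(B)^\perp)$ preserves $A$ and hence $W_{\fs'}(A)$. For large $B'$ this forces $W_{\fs'}(A)\subseteq W_{\fs'}(B)$. Finally, $W_\fs(A)$ and $W_{\fs'}(A)$ have the same stabilizer in $\su(V)$, namely the stabilizer of $A$. Both have dimension less than $\frac12\dim V$, so they are equal.
\end{proof}

We call $\fs'$ the \emph{successor} of $\fs$ in $B'$. Apply the lemma again, to $B\ll B'$ and $\fs'$. It shows that, in all large $B''$, the successor of $\fs'$ is also the successor of $\fs$, and that the embedding $V\to V''$ is the composite of $V\to V'\to V''$.

Consider all pairs $(B,\fs)$ with $\fs\in J(A,B)$ for some $A\ll B$. Call two pairs equivalent if they have the same successor in all large flats, and let $\mcE$ be the set of classes. For $e\in\mcE$, each large $B$ has exactly one ideal $\su(V_e(B))$ in the class $e$. Let
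\[
H_e=\varinjlim_B V_e(B).
\]
The scalar ambiguity in the embeddings is removed by normalizing them on one fixed $V_e(B)$. Then $H_e$ is an inner product space, of infinite dimension by Theorem~\ref{thm:local}. By Lemma~\ref{l:succ}, every flat $A$ has a well-defined finite-dimensional \emph{support} $W_e(A)\subseteq H_e$. We set $W_e(A)=0$ if $\su(V_e(B))$ preserves $A$ for all large $B$, which is the case for all but at most $r(A)$ values of $e$.

An element of $\Gamma_e=\varinjlim\rS(V_e(B))$ acts on all large flats, and these actions are compatible. Since $M$ is the union of its flats, the element acts as an automorphism of $M$. The groups $\Gamma_e$ commute with each other. Let $\Gamma\leq G$ be the group that they generate. It is generated by connected subgroups, so it fixes all discrete imaginaries. We record three properties.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} An element of $\Gamma$ preserves a flat $A$ if and only if it preserves every $W_e(A)$.
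\item\label{G2} If $A\subseteq C$ are flats, then $K_C^\circ A\subseteq\Gamma A$.
\item\label{G3} The group $G$ normalizes $\Gamma$ and acts on $\mcE$ and on $\mbP$, by maps induced by semilinear isometries, in such a way that $W_{ge}(gA)=gW_e(A)$. The group $\Gamma_e$ acts naturally on $\mbP(H_e)$ and trivially on the rest of $\mbP$.
\end{enumerate}
Here \ref{G1} is Theorem~\ref{thm:local}. For \ref{G2}, extend an element of $K_C^\circ$ to an element of $K_B^\circ$ for a large $B$, and apply Theorem~\ref{thm:local}. Property \ref{G3} holds because the construction is canonical.

Fix again a flat $A=\acl(a)$, with $a\in M^n$, and let $Y=GA$ carry the Hausdorff metric. Then $Y$ is separable, and $G$ acts on it continuously and isometrically. It is also complete. Indeed, if $g_kA$ is a Cauchy sequence, then a subsequence of the maps $g_k|_A$ converges uniformly to an elementary map, whose image is the limit and is a conjugate of $A$. Let $w_e=\dim W_e(A)$.

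\begin{lem}\label{l:cont}\
\begin{enumerate}
\item Taking supports is a uniform homeomorphism from $\Gamma A$ onto the finite product of Grassmannians $\prod_{w_e>0}\Gr(w_e,H_e)$.
\item For every $\theta>0$ there is $\eta>0$ such that, if $A'\in Y$ and $d(A,A')<\eta$, then for every $e$ the space $W_e(A')$ has dimension $w_e$ and is $\theta$-close to $W_e(A)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The map is a $\Gamma$-equivariant bijection by \ref{G1}, and both metrics are $\Gamma$-invariant. So it is enough to check that it and its inverse are continuous at the base point. Fix subspaces $U_e\supseteq W_e(A)$ of dimension $2w_e+3$. Any point of the product can be moved into $\prod\Gr(w_e,U_e)$ by an element of $\Gamma$ preserving $A$. On this compact set the inverse map is continuous and injective, which suffices.

(2) Let $\theta<1$, and suppose that a unit vector $v\in W_e(A)$ is at distance at least $\theta$ from $W_e(A')$. Choose $s\in\Gamma_e$ that fixes $W_e(A')$ pointwise and sends the component of $v$ orthogonal to $W_e(A')$ to a vector orthogonal to $W_e(A)+W_e(A')$. Then $sv$ is at distance at least $\theta$ from $W_e(A)$. By (1), $d(sA,A)$ is at least some $\delta>0$ depending only on $\theta$. But $sA'=A'$, so $d(sA,A)\leq2d(A,A')$.

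Hence, if $d(A,A')<\delta/2$, every unit vector of every $W_e(A)$ is within $\theta$ of $W_e(A')$. In particular $\dim W_e(A')\geq w_e$. The sums of these dimensions are equal, because $A'$ is conjugate to $A$. The conclusion follows.
\end{proof}

\begin{lem}\label{l:sorts}
Each $H_e$ is complete and separable. The group $G$ has finitely many orbits on $\mcE$, with open stabilizers, and it acts continuously on $\mbP$.
\end{lem}
\begin{proof}
Given $e$, choose $A$ with $W=W_e(A)\neq0$. By Lemma~\ref{l:cont}, $\Gr(w_e,H_e)$ is separable and complete, because $Y$ is. Hence so is $H_e$.

Choose $s\in\Gamma_e$ with $sA\neq A$. For $g\in G$, the supports of $gA$ and $gsA$ differ only at $ge$. If $g$ is close to the identity, they differ at $e$, by Lemma~\ref{l:cont}(2). So $ge=e$, and the stabilizer of $e$ is open. The same lemma shows that $g\mapsto gsW$ is continuous at the identity, for every $s\in\Gamma_e$. Every line in $H_e$ is the intersection of two spaces of the form $sW$, so the action on $\mbP$ is continuous.

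If $\Gamma_e$ preserves $\acl(b)$ for every single element $b$, then it preserves all flats, which is false. So $W_e(\acl(b))\neq0$ for some $b\in M$. By (ii) there are finitely many flats $\acl(b)$ up to conjugacy, and hence finitely many orbits on $\mcE$.
\end{proof}

By Fact~\ref{f:imag}, $\mcE$ and $\mbP$ are imaginary sorts; we put distinct fibres of $\mbP$ at a fixed distance from each other. Together with \ref{G3}, this proves parts (1) and (2) of Theorem~\ref{thm:coord}.

\subsection{The discrete part}

It remains to show that everything not accounted for by $\Gamma$ is seen by discrete imaginaries. An \emph{$\epsilon$-chain} is a finite sequence whose consecutive terms are at distance less than $\epsilon$.

\begin{lem}\label{l:chains}
For every $\eta>0$ there is $\epsilon>0$ such that every $\epsilon$-chain in $Y$ that starts at $A$ ends within $\eta$ of $\Gamma A$.
\end{lem}
\begin{proof}
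Let $X=Ga$. The map $q\colon X\to Y$, $x\mapsto\acl(x)$, is continuous and open, by the theorem of Effros. The map $\pi(x)=\tp(x/a)$ is continuous and open from $X$ onto its image $\Sigma\subseteq S_n(a)$.

Let $C_1,\dots,C_p$ represent the $G_a$-orbits of the flats $\acl(ax)$, $x\in X$. Let $\Sigma_i$ be the set of types $\pi(x)$ with $\acl(ax)\in G_aC_i$, and let $F_i$ be the compact set $\pi(X\cap C_i^n)$. Then $\Sigma_i$ is obtained from $F_i$ by removing those $F_j$ for which $C_j$ is $G_a$-conjugate to a proper subset of $C_i$. So the $\Sigma_i$ form a finite partition of $\Sigma$ into locally closed sets, and the union of their interiors is dense. Therefore, for some $i$, writing $C=C_i$, the set
\[
O=\{y\in X\cap C^n:\pi(y)\text{ is interior to }\Sigma_i,\ d(q(y),A)<\eta/2\}
\]
is non-empty. It is open in $X\cap C^n$.

\begin{claim*}
If $O'\subseteq O$ is open in $X\cap C^n$, then $G_aO'$ is open in $X$.
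\end{claim*}

Indeed, let $y_k\to y\in O'$. For large $k$ we have $\pi(y_k)\in\Sigma_i$, so $y_k\in G_az_k$ for some $z_k\in X\cap C^n$. Passing to a subsequence, $z_k\to z$, and $z=hy$ for some $h\in G_a$. Both $ay$ and $az$ generate subsets of $C$ that are conjugate to $C$, so both generate $C$. Thus $hC=C$. It follows that eventually $h\inv z_k\in O'$ and $y_k\in G_aO'$. This proves the claim.

Pick $x\in O$. By Lemma~\ref{l:witt}(1), $K_Cx$ is open in $X\cap C^n$. Since $K_C/K_C^\circ$ is profinite, there is an open subgroup $K_1\leq K_C$ such that $\Omega=K_1x$ is contained in $K_C^\circ O$. The set $\Omega$ is compact, open in $X\cap C^n$, and equal to $K_C^\circ(\Omega\cap O)$. By \ref{G2} and the normality of $\Gamma$,
\[
\mcW:=\Gamma G_a\,q(\Omega)=\Gamma G_a\,q(\Omega\cap O).
\]
By the claim, $\mcW$ is open in $Y$. So it contains an $\epsilon$-neighbourhood of the compact set $q(\Omega)$, for some $\epsilon>0$. As $\Gamma G_a$ is a group of isometries, $\mcW$ contains its own $\epsilon$-neighbourhood.

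Thus an $\epsilon$-chain that starts at $q(x)$ stays in $\mcW$. Every point of $\mcW$ is within $\eta/2$ of $\Gamma A$, hence within $\eta$ of $\Gamma q(x)$. Since $G$ is transitive on $Y$ and normalizes $\Gamma$, we may replace $q(x)$ by $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coord}(3)]
For $k\geq1$, let $[A]_k$ be the class of $A$ under the relation of being joined by a $1/k$-chain in $Y$. It has open stabilizer, so it is a discrete imaginary. Choose finitely many points of $\mbP$ that span the non-zero supports $W_e(A)$. These points and the classes $[A]_k$ are algebraic over $a$.

Conversely, suppose $A'\in Y$ has the same classes and the same supports as $A$. Let $\eta>0$. By Lemma~\ref{l:chains}, $A'=sA''$ with $s\in\Gamma$ and $d(A'',A)<\eta$. By Lemma~\ref{l:cont}, if $\eta$ is small there is $t\in\Gamma$ such that $tA$ has the same supports as $A''$ and $d(tA,A)\leq\eta'$, where $\eta'\to0$ as $\eta\to0$. Then $st$ preserves the supports of $A$, so $stA=A$ by \ref{G1}. Therefore
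\[
d(A',A)=d(sA'',stA)=d(A'',tA)\leq\eta+\eta'.
\]
Hence $A'=A$. Since $M$ realizes all types over $a$, the same holds in every elementary extension of $M$. So every conjugate of $a$ over the chosen imaginaries lies in the compact set $A^n$.
\end{proof}

\section{Beautiful pairs of theories of finite type}\label{s:pairs}

\begin{theorem}\label{thm:pairs}
If $Q$ is of finite type and $\aleph_0$-stable, then $Q_P$ is $\aleph_0$-categorical.
\end{theorem}
\begin{proof}
Consider two separable models of $Q_P$. As $Q$ is $\aleph_0$-categorical, we may write them as $(M,N_1)$ and $(M,N_2)$. We match them first on the discrete imaginaries, and then on the Hilbert spaces.

Let $\tilde\mcE$ be the set of \emph{oriented} indices: an element $e\in\mcE$ together with, if $H_e$ is complex, one of its two conjugate complex structures. This is a discrete sort, by Lemma~\ref{l:sorts}. An automorphism that fixes an oriented index acts on the corresponding $\mbP(H_e)$ by a linear isometry, since all automorphisms of $\mbH$ are inner.

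Let $M^d$ be the many-sorted classical structure formed by $\mcE$, $\tilde\mcE$ and the countably many discrete sorts used in Theorem~\ref{thm:coord}(3), with all $G$-invariant relations. Let $N_i^d\preceq M^d$ be the substructure coming from $N_i$. Enumerate the sorts, and let $M^{(k)}$ be the structure induced on the first $k$ of them. Its theory $T^{(k)}$ is in $\mcT$. A sufficiently saturated beautiful pair of models of $Q$ induces a beautiful pair of models of $T^{(k)}$. So $(M^{(k)},N_i^{(k)})$ is a model of $(T^{(k)})_P$, and it is beautiful by Fact~\ref{f:CHL}.

By stability, the type over $N_i^{(k)}$ of a tuple in the first $k$ sorts determines its type over $N_i^d$. Hence $M^d$ realizes every type over the union of $N_i^d$ with a finite set. The countable structures $N_1^d$ and $N_2^d$ are isomorphic, by $\aleph_0$-categoricity. By back-and-forth, an isomorphism between them extends to an automorphism $f$ of $M^d$.

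If $e\notin N_i^d$, then $N_i^\eq$ has no points in $\mbP(H_e)$. If $e\in N_i^d$, then the points of $N_i^\eq$ in $\mbP(H_e)$ form a closed set. It contains the span of any finitely many of its points, since this span is algebraic over them. So it is the projective space of a closed subspace $H_e^i$, which has infinite dimension by elementarity. It also has infinite codimension. Indeed, in a saturated beautiful pair, for every $m$ and every $e\in P$, there are $m$ pairwise orthogonal points of $\mbP(H_e)$ that are orthogonal to all the points in $P$. The approximate version of this statement belongs to $Q_P$, and it rules out finite codimension.

For each $e$ we can therefore choose a map $f_e\colon\mbP(H_e)\to\mbP(H_{f(e)})$ as follows. Take an element of $G$ that agrees with $f$ on the oriented indices over $e$. Compose it with a unitary operator of $H_{f(e)}$ so that, if $e\in N_1^d$, the result sends $H_e^1$ onto $H^2_{f(e)}$.

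We claim that the union of $f$ and the maps $f_e$ is an elementary permutation of $M^d\cup\mbP$. Take finitely many points of $\mbP$, and a tuple $b$ from $M^d$ containing the oriented indices of their fibres. There is $g\in G$ that agrees with $f$ on $b$. On each of the fibres concerned, $g\inv f_e$ is induced by a unitary operator. On the chosen points this operator agrees with an element of $\rS(V)$, for a suitable finite-dimensional $V\subseteq H_e$. By Theorem~\ref{thm:coord}(2), we can correct $g$ so that it agrees with our map on these points as well as on $b$. This proves the claim.

An elementary map extends to algebraic closures. By Theorem~\ref{thm:coord}(3), the algebraic closure of $M^d\cup\mbP$ in the home sort is $M$, and that of $(M^d\cup\mbP)\cap N_i^\eq$ is $N_i$. So we obtain an automorphism of $M$ that maps $N_1$ onto $N_2$.
\end{proof}

The $L^p$ lattices of \cite{BBH} and the randomizations of \cite{Iba,HI} show that the finite type hypothesis cannot be omitted from this theorem. It is not a necessary condition, as probability algebras show.

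For totally categorical theories, only one kind of coordinate can occur.

\begin{cor}\label{c:total}
Let $Q$ be of finite type and categorical in some uncountable density character. Then $Q_P$ is $\aleph_0$-categorical, and one of the following holds:
\begin{enumerate}
\item every tuple is interalgebraic with a countable tuple of discrete imaginaries;
\item every discrete sort is finite, and every tuple is interalgebraic with finitely many points of a single projective Hilbert space over $\mbR$, $\mbC$ or $\mbH$.
\end{enumerate}
\end{cor}
\begin{proof}
The theory $Q$ is $\aleph_0$-stable \cite{Ben}, so Theorem~\ref{thm:pairs} applies. If $\mcE$ is empty we are in the first case. Otherwise let $e\in\mcE$, and choose $s_k\in\Gamma_e$ converging strongly on $H_e$ to a non-surjective isometry. By Lemma~\ref{l:cont}, $s_kA$ converges for every flat $A$. So a subsequence of $(s_k)$ converges pointwise to an elementary embedding $h\colon M\to M$. This embedding is not onto, but it fixes all discrete imaginaries and all points of $\mbP\setminus\mbP(H_e)$.

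An uncountably categorical metric theory has no Vaughtian pairs \cite[\S3]{Han}: a non-compact set definable over a model must grow in every proper elementary extension. We apply this to $Q$ expanded by imaginary sorts and to $h(M)\prec M$. It follows that all discrete sorts are finite and that $\mcE=\{e\}$.
\end{proof}

In the first case, if $M$ is not compact, then $Q$ interprets an infinite structure with theory in $\mcT$. By \cite{CHL} it then interprets, over parameters, one of the classical geometries. So for non-compact totally categorical theories of finite type, the list of geometries consists of the classical ones and the three Hilbert spaces. We finish with two questions about the hypothesis.

\begin{question}\
\begin{enumerate}
\item Does every non-compact totally categorical metric theory interpret a non-compact theory of finite type?
\item Does Theorem~\ref{thm:coord} hold if finite-dimensionality is dropped from condition (i)?
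\end{enumerate}
\end{question}

\section*{Appendix}

We prove Proposition~\ref{p:lie}. Here \emph{bounded} and the notation $O(\cdot)$ refer to bounds that depend only on $c$. We use the classification of compact simple Lie algebras and Weyl's dimension formula, in the following form. A compact simple Lie algebra $\fs$ of sufficiently large dimension is of the form $\su(U)$, and its non-trivial irreducible real modules other than $U$ have dimension at least $\frac13\dim\fs$.

If $U=\mbF^u$ and $d=\dim_\mbR\mbF$, then $\dim\su(U)=\frac d2u^2+O(u)$ and $\dim\su(U)\leq3u^2$. For large $u$, the skew-symmetric operators on $U^m$ that commute with $\su(U)$ form an algebra of dimension at most $3m^2$.

Let $T=\fk/\fl$, which we identify with an invariant complement of $\fl$ in $\fk$. The kernel of the action of $\fl$ on $T$ is an ideal of $\fk$, so this action is faithful.

\medskip\noindent\emph{The isotropy representation.}
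The module $T$ has at most $c$ irreducible summands, since the squared norms of the components of a vector are independent invariants. Let $T'$ be a summand, of real dimension $N$, and let $\fl'$ be the image of $\fl$ in $\mathfrak{so}(T')$. By hypothesis, $\dim\fl'\geq11N-c$.

Suppose $N$ is large. An irreducible constituent of the complexification of $T'$ is a tensor product of modules for the simple ideals $\fs_1,\fs_2,\dots$ of $\fl'$, of dimensions $u_1\geq u_2\geq\dots\geq2$. We have
\[
\sum_{i\geq2}\dim\fs_i\leq\sum_{i\geq2}u_i^2\leq u_1\prod_{i\geq2}u_i\leq N.
\]
The centre of $\fl'$ has dimension at most $1$, so $\dim\fs_1\geq9N$. Hence $\fs_1=\su(U)$ with $U=\mbF^u$, and $T'\cong U^m$ as an $\fs_1$-module. From $3u^2\geq9N\geq9um$ we get $u\geq3m$.

The entries of the Gram matrix give at least $\frac92m^2$ independent $\fs_1$-invariants on $(T')^3=U^{3m}$. The rest of $\fl'$ has dimension at most $3m^2$. So all $\fl$-orbits in $(T')^3$ have codimension at least $\frac32m^2$, and therefore $m^2\leq c$.

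Now fix a sufficiently large bounded number $R$, and let $\fh_j=\su(U_j)$, for $j<p$, be the simple ideals of $\fl$ of dimension greater than $R$. By the above, such an ideal can act non-trivially on a summand $T'$ only as its ideal $\fs_1$. Thus $p\leq c$ and
\[
\fl=\fl_0\oplus\bigoplus_j\fh_j,\qquad T=T_0\oplus\bigoplus_jU_j^{m_j},
\]
where $\fh_j$ acts trivially on all terms of the second sum other than $U_j^{m_j}$. The $m_j$ are bounded independently of $R$. The dimension of $T_0$ is bounded, and by faithfulness so is that of $\fl_0$.

\medskip\noindent\emph{The ambient algebra.}
Fix $j$, and write $\fh=\fh_j$ and $U=U_j=\mbF^u$. As an $\fh$-module, $\fk$ is the sum of $\fh$, of $U^{m_j}$ and of a trivial module. The adjoint module occurs only once, so $\fh$ lies in a single simple ideal $\fs$ of $\fk$. Write $\fs=\fh\oplus U^m\oplus\fc$, where $m\leq m_j$ and $\fc$ is the centralizer of $\fh$ in $\fs$. The kernel of the action of $\fc$ on $U^m$ is a proper ideal of $\fs$, hence zero. So $\dim\fc\leq3m^2$, and
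\[
\dim\fs=\tfrac d2u^2+O(u).
\]
In particular $\fs=\su(V)$, where $V$ is a space over some $\mbF'$, and $\dim_\mbR V=O(u)$. As a real $\fh$-module, $V$ is therefore of the form $U^t\oplus W$, where $W$ is the space of fixed vectors. Since $\su(W)\subseteq\fc$, the dimension of $W$ is bounded.

Let $d'=\dim_\mbR\mbF'$. Then $\dim\fs=\frac{t^2d^2}{2d'}u^2+O(u)$, so $t^2d=d'$ if $R$ is large enough. The case $t=2$, $d=1$, $d'=4$ is impossible, because $\mbH$ would embed in the commutant $M_2(\mbR)$ of $\fh$ on $U^2$. Hence $t=1$ and $\mbF'=\mbF$, and $\fh=\su(W^\perp)$. We have $W\neq0$, since $\fl$ contains no non-zero ideal of $\fk$.

Distinct $\fh_j$ lie in distinct simple ideals of $\fk$, because $\dim\fc<R$. The ideal $\fk_0$ complementary to these is centralized by all the $\fh_j$, so its dimension is at most $\dim\fl_0+\dim T_0$. This completes the proof of Proposition~\ref{p:lie}.

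\end{document}
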